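\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ah}{\widehat\alpha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Symbolic powers of the Klein configuration]{Initial degrees of symbolic powers of the Klein configuration, and its Waldschmidt constant in positive characteristic}
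\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of the $49$ singular points of Klein's configuration of $21$ lines. Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg showed that over $\C$ its Waldschmidt constant lies between $661/102$ and $13/2$. We study the individual symbolic powers. We prove that the initial degree of $I^{(m)}$ is at least $(13m+3)/2$ for every $m$, with equality when $m\equiv1\pmod{14}$, and that it is exactly $13m/2+2$ for all even $m\geq8$.

We also compute the Waldschmidt constant in every odd characteristic $p\neq 7$. It is $\frac{13}2$, $\frac{13}2-\frac1{p^2+1}$ or $\frac{13}2-\frac1{p+1}$ according as $p\equiv\pm1$, $\pm2$ or $\pm3\pmod 7$. The symbolic Rees algebra of $I$ is finitely generated in every odd characteristic, but not over $\C$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

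\section{Introduction}

The simple group $G=\PSL(2,7)$ acts on $\P^2$, and the axes of its involutions form the Klein configuration of $21$ lines, with $21$ quadruple points and $28$ triple points. Let $I\subset S=\kk[x,y,z]$ be the ideal of these $49$ points. The symbolic power $I^{(m)}$ is generated by the forms vanishing to order at least $m$ at every point. We write $\alpha(I^{(m)})$ for the least degree of a nonzero such form, and
$$\ah(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}m=\inf_{m\ge1}\frac{\alpha(I^{(m)})}m$$
for the \emph{Waldschmidt constant}.

Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg \cite[Theorem 1.1]{B} proved that over $\C$
$$\frac{661}{102}\leq\ah(I)\leq\frac{13}2,$$
the lower bound coming from a computer search for negative curves. They conjectured that the upper bound is the true value \cite[Conjecture 5.8]{B}. They also found the exact constant for the Wiman configuration. Exact constants have since been found for the icosahedral configuration \cite{Ca} and for configurations in $\P^3$ coming from reflection groups of rank four \cite{H+}. (The Klein configuration of $60$ points in \cite{H+} is a different object from ours.) Here we sharpen the theorem on the $49$ points in two directions: we pass from the limit to the terms of the sequence, and we let the characteristic vary.

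\subsection{Initial degrees and a Nagata-type inequality}

Our first main theorem determines $\alpha(I^{(m)})$ for eight of the fourteen residue classes of $m$ modulo $14$, and to within one for the others, apart from four small values of $m$.

\begin{theorem}\label{thm-degrees}
Over $\C$ we have $$\alpha(I^{(m)})\geq\frac{13m+3}2\qquad\text{for every }m\geq1.$$
Moreover:
\begin{enumerate}
\item if $m$ is even and $m\neq2,6$, then $\alpha(I^{(m)})=\frac{13m}2+2$;
\item if $m\equiv1\pmod{14}$, then $\alpha(I^{(m)})=\frac{13m+3}2$;
\item if $m$ is odd and $m\neq7,11$, then $\alpha(I^{(m)})$ is $\frac{13m+3}2$ or $\frac{13m+5}2$.
\end{enumerate}
\end{theorem}

In particular the Waldschmidt constant has the conjectured value, and no symbolic power attains it. We are not able to decide between the two values in (3) in general. The lower bound is the case $m_4=m_3$ of the following inequality.

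\begin{theorem}\label{thm-nagata}
Suppose a complex plane curve of degree $d$ has multiplicity at least $m_4\ge0$ at the quadruple points and at least $m_3\ge0$ at the triple points. Then
$$2d\geq3m_4+10m_3+3,$$
unless $(d,m_4,m_3)$ is $(21n,4n,3n)$ or $(21n+1,4n,3n)$ for some $n\geq0$.
\end{theorem}

The exceptions are realized by $n$ times the line configuration, with or without one more line.

\subsection{Dependence on the characteristic}

The configuration exists in every odd characteristic. In characteristic $7$ its Waldschmidt constant is $25/4$ \cite[Theorem 9.1]{B}, and it is suggested in \cite{B} that large characteristics should behave like characteristic $0$. For the Waldschmidt constant this fails for two thirds of all primes.

\begin{theorem}\label{thm-charp}
In odd characteristic $p\neq7$ we have
$$\ah(I)=\begin{cases}\dfrac{13}2&\text{if }p\equiv\pm1\pmod7,\\[2ex]
\dfrac{13}2-\dfrac1{p^2+1}&\text{if }p\equiv\pm2\pmod7,\\[2ex]
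\dfrac{13}2-\dfrac1{p+1}&\text{if }p\equiv\pm3\pmod7.\end{cases}$$
\end{theorem}

The proof starts from an identity $Q^3-P^2=-27C^7\Delta$ among invariant forms, which makes $\P^2/G$ birational to a ruled surface. The extremal curves are purely inseparable over the base of the ruling. We control them with the Wronskian argument of Mason and Stothers, in the way that Monsky \cite{Mo1} used it to bound syzygy gaps. A similar dependence on congruence classes is known for Hilbert--Kunz multiplicities and syzygy bundles of trinomial curves such as the Klein quartic \cite{Mo2,Tr}.

Theorem \ref{thm-nagata} is also proved by reduction modulo primes; see \cite{HS,PS} for other recent uses of positive characteristic in interpolation problems. Large primes $p\equiv3\pmod7$ handle the case $2d\le 3m_4+10m_3$. To gain the last two units we work in characteristic $13$, where the nef class conjectured in \cite{B} is represented by a smooth curve of genus $50$, and we apply Castelnuovo theory to this curve.

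\subsection{Asymptotic resurgence and symbolic Rees algebras}

Recall the asymptotic resurgence $\widehat\rho(I)=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for }t\gg0\}$ of \cite{GHV}. Recall also that the symbolic Rees algebras of the Fermat configurations are finitely generated \cite{NS}.

\begin{theorem}\label{thm-rees}
The algebra $\bigoplus_{m\geq0}I^{(m)}$ is finitely generated in every odd characteristic, and is not finitely generated over $\C$. Over $\C$ and in characteristic $p\neq2,3,7$ we have $\widehat\rho(I)=8/\ah(I)$.
\end{theorem}

\subsection*{Conventions}
The field $\kk$ is $\C$ or an algebraically closed field of odd characteristic $p$. We call the characteristic \emph{good} if it is not $3$ or $7$. A curve is \emph{$G$-irreducible} if it is reduced and its components form a single orbit. References to \cite{B} use the numbering of the arXiv version. No proof below relies on a computer.

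\subsection*{Organization of the paper}
In \S\ref{sec-prelim} we collect facts about the configuration, and in \S\ref{sec-pencil} we construct the ruling. Theorem \ref{thm-charp} is proved in \S\ref{sec-charp}. We study the curve of genus $50$ in \S\ref{sec-13} and deduce Theorems \ref{thm-degrees} and \ref{thm-nagata} in \S\ref{sec-degrees}. Theorem \ref{thm-rees} is proved in \S\ref{sec-rees}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The configuration and its reductions}

We use the embedding $G\subset\SL_3$ of \cite[\S2.2]{B}, which can be reduced at any prime not dividing $7$. The stabilizers of a line, a quadruple point and a triple point are dihedral of orders $8$, $8$ and $6$. A strictly larger subgroup is a symmetric group $\mathfrak S_4$ or $G$, and so acts irreducibly in odd characteristic. Hence the stabilizers do not grow under reduction. The lines through one of the points are the axes of the noncentral involutions in its stabilizer, so the incidences do not change either. For $p=7$ we use the configuration of \cite[\S9]{B}, on which $G$ acts as a group of automorphisms of a conic.

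A nonzero form with algebraic coefficients can be scaled to have nonzero reduction at a given prime. Its multiplicities at the $49$ points do not decrease under reduction.

In good characteristic the irreducible representations of $G$ are $\mathbf 1$, $S_1$, $S_1^*$, $V_6$, $V_7$ and $V_8$, and they are compatible with reduction. With $\gamma=(-1+\sqrt{-7})/2$, the characters are as follows \cite{El}.
$$\begin{array}{c|cccccc}
\text{order}&1&2&3&4&7&7\\
\text{class size}&1&21&56&42&24&24\\ \hline
S_1&3&-1&0&1&\gamma&\bar\gamma\\
V_6&6&2&0&0&-1&-1\\
V_7&7&-1&1&-1&0&0\\
V_8&8&0&-1&0&1&1
\end{array}$$

\subsection{Invariant divisor classes}

Let $X$ be the blowup of the $49$ points and $H$ the class of a line. Let $E_4$ and $E_3$ be the sums of the exceptional curves over the quadruple and triple points. We write $(d;m_4,m_3)$ for $dH-m_4E_4-m_3E_3$. Let $A$ be the strict transform of the $21$ lines, of class $(21;4,3)$, and put
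$$D=(28;2,5),\qquad\Lambda=(168;36,6).$$
For $L=(d;m_4,m_3)$ define
\begin{align*}
\kappa(L)&=\tfrac1{168}L\cdot\Lambda=d-\tfrac92m_4-m_3,\\
\lambda(L)&=\tfrac1{14}L\cdot D=2d-3m_4-10m_3,\\
\mu(L)&=\tfrac1{42}L\cdot A=\tfrac12d-2m_4-2m_3.
\end{align*}
The coordinates $(\kappa,\lambda,\mu)$ of $D$, $\Lambda$ and $A$ are $(14,0,0)$, $(0,168,0)$ and $(0,0,-\frac72)$. It follows that
\begin{equation}\label{eq-form}
L\cdot L'=\kappa\lambda'+\kappa'\lambda-12\mu\mu'.
\end{equation}
A $G$-irreducible curve other than $A$ has $\mu\geq0$. Also $2\kappa+\lambda=d+6\mu$, and $E_4,E_3$ have $\mu>0$ and $\lambda>0$. Thus distinct $G$-irreducible curves $\Gamma,\Gamma'\neq A$ satisfy
\begin{equation}\label{eq-ineq}
2\kappa(\Gamma)+\lambda(\Gamma)>0,\qquad\kappa(\Gamma)\lambda(\Gamma')+\kappa(\Gamma')\lambda(\Gamma)\geq0.
\end{equation}
If an invariant class $L$ is effective, then summing the translates of a divisor shows that $168L$ is a sum of $G$-irreducible curves.

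\begin{lemma}\label{lem-criterion}
Suppose $B$ is a $G$-irreducible curve such that $(\kappa(B),\lambda(B))$ is a positive multiple of $(q,-2)$, where $q\geq1$. Then $\lambda(\Gamma)>0$ for every $G$-irreducible curve $\Gamma\neq A,B$, and
$$\ah(I)=\frac{13}2-\frac1{q+1}.$$
The class $(\ah(I);1,1)$ is a positive combination of $A$ and $B$.
\end{lemma}

\begin{proof}
By \eqref{eq-ineq}, such a curve $\Gamma$ has $q\lambda\geq2\kappa>-\lambda$. Hence $\lambda>0$, and $q\lambda+2\kappa\geq\lambda+2\kappa>0$. The function $q\lambda+2\kappa$ vanishes on $A$ and $B$, so it is nonnegative on all effective invariant classes. For $(d;m,m)$ this says
$$\frac dm\geq\frac{13q+11}{2q+2}=\frac{13}2-\frac1{q+1}.$$
The multiplicities of $B$ satisfy $28(m_3-m_4)=6\kappa-5\lambda+8\mu>0$. Therefore $B+(m_3-m_4)A$ is an effective divisor with equal multiplicities, and it attains the bound.
\end{proof}

\subsection{Invariants and generators}

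Assume the characteristic is good. Write $f,g,h$ for the invariants $\Phi_4=x^3y+y^3z+z^3x$, $\Phi_6$, $\Phi_{14}$ of \cite[\S2.4]{B}. They have integer coefficients. Let $\Phi_{21}$ be the product of the lines, normalized as in \cite{B}, and put $\Delta=\Phi_{21}^2$.

The ring $T=\kk[f,g,h]$ consists of all invariants of even degree, and $S^G=T\oplus\Phi_{21}T$. This is classical over $\C$. It persists in good characteristic because the Hilbert series of $S^G$ is unchanged and the Jacobian $14\Phi_{21}$ of $f,g,h$ is nonzero. In particular $f,g,h$ have no common zero. Since $G$ has no nontrivial characters, an irreducible homogeneous element of $T$ other than $\Delta$ defines a $G$-irreducible curve.

The field of invariant rational functions is $\kk(s,v)$, where
$$s=f^3/g^2,\qquad v=h/(f^2g).$$
The relation of degree $42$ in \cite[\S2.4]{B} reads
\begin{equation}\label{eq-disc}
\begin{split}
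\Delta/g^7={}&-1728+(1008v+60032)s\\&+(v^3+88v^2+1088v-22016)s^2+(2048-256v)s^3.
\end{split}
\end{equation}
At the triple point $[1:1:1]$ we have $(f,g,h)=(3,-2,-48)$, so $(s,v)=(\frac{27}4,\frac83)$.

\begin{lemma}\label{lem-gens}
In good characteristic, $I$ is generated by the three octics which are the entries of $\nabla f\times\nabla g$.
\end{lemma}

\begin{proof}
Over $\C$ this is \cite[Proposition 7.3]{B}; see also \cite{Se}. So the octics vanish at the $49$ points in characteristic $p$ as well. The smooth quartic $f=0$ meets $g=0$ in the $24$ points of the orbit of $[1:0:0]$, hence transversally. By Euler's formula the octics then have no common zero on $f=0$, so their zero scheme is finite. By the Hilbert--Burch theorem they generate a saturated ideal of degree $3^2+3\cdot5+5^2=49$, which must be $I$.
\end{proof}

\section{An invariant pencil of degree $168$}\label{sec-pencil}

The characteristic is good throughout this section.

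\subsection{Invariants adapted to the quadruple points}

Define forms $M,J,C,N,U$ of degrees $12,14,18,20,28$ by
\begin{gather*}
M=4f^3+g^2,\qquad J=\tfrac14h+18f^2g,\\
C=fJ-gM,\qquad N=gJ+4f^2M,\qquad U=J^2+4fM^2.
\end{gather*}
The definitions give
\begin{equation}\label{eq-rel}
MU=N^2+4fC^2,\qquad fU=MN+JC,\qquad M^2=fN-gC.
\end{equation}
Expanding and comparing with \eqref{eq-disc} gives
\begin{equation}\label{eq-disc2}
\Delta=64(JU-32fNC+27CM^2).
\end{equation}
Now put
$$b_2=U,\qquad b_4=C^2N,\qquad b_6=C^4M,\qquad b_8=\tfrac14(b_2b_6-b_4^2)=fC^6,$$
and define forms of degrees $56$ and $84$ by
$$Q=b_2^2-24b_4,\qquad P=b_2^3-36b_2b_4+216b_6.$$
The standard identity for the discriminant of a Weierstrass equation is
$$Q^3-P^2=1728(-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6).$$
By \eqref{eq-rel} the expression in parentheses equals $-C^7(JU-32fNC+27CM^2)$. Therefore
\begin{equation}\label{eq-key}
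\delta:=Q^3-P^2=-27C^7\Delta.
\end{equation}
We will also use the identity
\begin{equation}\label{eq-Y}
Y:=UQ-P=12C^2(UN-18C^2M).
\end{equation}
The form $C$ is linear in $h$ with coprime coefficients, so it is prime in $T$. Modulo $C$ we have $fN\equiv M^2$, $f^2U\equiv M^3$, $Q\equiv U^2$ and $P\equiv U^3$. Hence $C$ divides none of $N,U,Q,P$, and the powers of $C$ in \eqref{eq-key} and \eqref{eq-Y} are exact.

\begin{lemma}\label{lem-orders}\
\begin{enumerate}
\item At a quadruple point $fg\neq0$ and $(s,v)=(-\frac14,-72)$. The forms $C,U,Q,P$ have orders at least $4,6,12,18$ there, and $\tau_4=v+72+64(s+\frac14)$ has order at least $4$.
\item At a triple point $fgCU\neq0$. The forms $Q,P$ have orders at least $2,3$ there, and $\tau_3=v-\frac83-\frac{352}{243}(s-\frac{27}4)$ has order at least $3$.
\item The differentials $ds$ and $dv$ vanish at all $49$ points.
\end{enumerate}
\end{lemma}

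\begin{proof}
It is enough to prove the vanishing statements over $\C$. By \cite[Lemma 4.8]{B}, an invariant of even degree never has order $1$ at one of the points, and has even order at a quadruple point. This gives (3), once we know that $fg\ne0$ at the points.

(1) By \eqref{eq-disc2} we have $\Delta\in(M,J)^2$. The discriminant $\Delta=0$ of the reflection group $G\times\{\pm1\}$ is smooth at the image of a vector lying on only one mirror. So the common zeros of $M$ and $J$ in $\P^2$ are among the $49$ points. Since $M(1,1,1)=112$, they are the quadruple points. In any good characteristic, $M=J=0$ forces $fg\neq0$ and gives the values of $s$ and $v$.

At a quadruple point $\Delta$ has order $8$, while $JU$ and $CM^2$ have order at least $6$. So $NC$ has order at least $6$, and one of $N,C$ has order at least $4$. By \eqref{eq-rel} both do, and $U$ has order at least $6$. The claims for $Q$, $P$ and $\tau_4=4N/(f^2g^2)$ follow.

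(2) At $(1,1,1)$ we find $C=-784=-2^4 7^2$, $N=4704$ and $U=336\cdot784$. Thus $Q$ vanishes, to order at least $2$. As $\Delta$ has order $6$, \eqref{eq-key} shows that $P$ has order at least $3$. Finally, the Taylor expansion of \eqref{eq-disc} at $(s,v)=(\frac{27}4,\frac83)$ is $4374\,\tau_3^2$ plus terms of degree at least $3$. These terms have order at least $6$ on $\P^2$, so $\tau_3$ has order at least $3$.
\end{proof}

\subsection{The ruling}

\begin{proposition}\label{prop-pencil}
The function $j=Q^3/P^2$ defines a morphism $X\to\P^1$ with fiber class $\Lambda$. In particular $\kappa\geq0$ on effective classes.
\end{proposition}

\begin{proof}
The strict transform $\widetilde C$ of $C=0$ has $\mu\geq0$, so by Lemma \ref{lem-orders} its class is exactly $(18;4,0)$. The forms $Q^3$ and $\delta$ are sections of $\Lambda$, and the divisor of the second is $7\widetilde C+2A$. We know that $C\nmid Q$. Also $\Delta\nmid Q$, since otherwise the prime $\Delta$ of $T$ would divide $P$, and $\Delta^2$ would divide $C^7\Delta$. The two divisors therefore have no common component, and they are disjoint because $\Lambda^2=0$.
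\end{proof}

Let $R=\kk[U,Q,P]=\kk[b_2,b_4,b_6]$, and give $U,Q,P$ the \emph{weights} $1,2,3$. By \eqref{eq-rel} this ring contains
$$fC^6=b_8,\qquad gC^9=b_4b_8-b_6^2,\qquad JC^7=b_2b_8-b_4b_6,$$
and hence also $C^{14}=(fC^6)(JC^7)-(gC^9)b_6$. It follows that $R[C^{-14}]$ is the part of $T[C^{-1}]$ in degrees divisible by $28$. Every homogeneous element of $T[C^{-1}]$ is a power of $C$ times an element of this subring. We draw two conclusions.
\begin{itemize}
\item The forms $U,Q,P$ are algebraically independent, and $\kk(s,v)=\kk(j,u)$ with $u=UQ/P$.
\item An irreducible weighted form in $R$ is a power of $C$ times either a constant or a prime element of $T$.
\end{itemize}

\begin{lemma}\label{lem-PQ}
Let $0\neq a\in\kk[P,Q]$ have weight $n$, and let $\delta^e$ be the largest power of $\delta$ dividing it. Then $a$ has order exactly $n$ at a triple point, and $C^{7e}$ is the largest power of $C$ dividing it in $T$.
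\end{lemma}

\begin{proof}
The form $a$ is a product of factors $P$, $Q$ and $Q^3-cP^2$. The morphism $j$ has degree $6$ on the exceptional curve over a triple point, so no fiber contains that curve. This gives the first claim. The second follows from \eqref{eq-key}, since $C\nmid PQ$.
\end{proof}

\section{Negative curves in positive characteristic}\label{sec-charp}

In the first two subsections $p\geq5$, $p\neq7$, and $q$ denotes a power of $p$.

\subsection{Curves inseparable over the base}

\begin{definition}
A \emph{Frobenius curve of order $q\geq1$} is a $G$-irreducible curve $\Gamma\neq A,\widetilde C$ which is the strict transform of $F/C^r=0$ for some $r\ge0$, where $F=aU^q+b$ is an irreducible weighted form in $R$ with $a,b\in\kk[P,Q]$ and $a\neq0$.
\end{definition}

\begin{proposition}\label{prop-frob}
A Frobenius curve $\Gamma$ of order $q$ has $\kappa(\Gamma)=q$. If $\lambda(\Gamma)<0$, then $\lambda(\Gamma)=-2$ and $2q\equiv\pm1\pmod7$.
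\end{proposition}

\begin{proof}
The image of $\Gamma$ in $X/G$ has the equation $u^q+\psi=0$, where $\psi=bQ^q/(aP^q)\in\kk(j)$. This polynomial in $u$ is irreducible over $\kk(j)$. A general point of $\Gamma$ has trivial stabilizer, so $j$ has degree $168q$ on $\Gamma$. Thus $\kappa(\Gamma)=q$.

Let $n$ be the weight of $F$. Then $\Gamma$ has degree $28n-18r$, and $m_3=n-q$ by Lemmas \ref{lem-orders} and \ref{lem-PQ}. The value of $\kappa$ now forces $m_4=6n-4r$. Hence
\begin{equation}\label{eq-lambda}
\lambda(\Gamma)=28n-24r+10q,
\end{equation}
which is even. Suppose it is negative. Then $r>0$. Therefore $\delta\nmid a$, since otherwise $C\mid b$, so that $\delta\mid b$ and $F$ is reducible. Let $\delta^e$ be the largest power of $\delta$ dividing $aP^q+bQ^q$, with $e=\infty$ if this is zero. We have
$$Q^qF=aY^q+(aP^q+bQ^q).$$
Since $7\nmid2q$, we get $r=\min(2q,7e)$. If $q=1$, then $r\leq2$, and $n\geq2$ because $F$ is not a multiple of $U$. This makes \eqref{eq-lambda} positive. So $q>1$.

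Consider the derivation $\partial=2P\,\partial/\partial Q+3Q^2\,\partial/\partial P$. It raises weights by one, kills $\delta$, and does not kill $j$. Since $u^q+\psi$ is irreducible, $\psi$ is not a $p$th power in $\kk(j)$. Hence $\partial\psi\neq0$, that is, $W=a\,\partial b-b\,\partial a\neq0$. In particular $e$ is finite. Writing $aP^q+bQ^q=\delta^ec$, we have
$$P^qQ^qW=\delta^e\bigl(aP^q\,\partial c-c\,\partial(aP^q)\bigr).$$
So $\delta^e$ divides $W$, and comparing weights gives $2n-q+1\geq6e$. Now \eqref{eq-lambda} yields
$$\lambda(\Gamma)\geq12(2q+7e-2r)-14=12\,|2q-7e|-14.$$
Thus $|2q-7e|=1$ and $\lambda(\Gamma)=-2$.
\end{proof}

\subsection{Existence}

For $n\geq0$, the part of $\kk[P,Q]$ of weight $n$ has dimension
$$\nu(n)=1+\frac n6-\Bigl\{\frac n2\Bigr\}-\Bigl\{\frac{2n}3\Bigr\},$$
where braces denote fractional parts.

\begin{lemma}\label{lem-count}
Let $q>1$, let $\Sigma=\{0,q\}$ or $\{0,1,q,q+1\}$, and put $k=\max\Sigma$. Suppose $n\geq k$ and $r\geq0$ satisfy
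$$\sum_{i\in\Sigma}\nu(n-i)>\sum_{i\in\Sigma}e_i,\qquad\text{where }e_i=\max\Bigl(0,\Bigl\lceil\frac{r-2i}7\Bigr\rceil\Bigr).$$
Then some nonzero form $F=\sum_{i\in\Sigma}a_iU^i$ of weight $n$, with $a_i\in\kk[P,Q]$, is divisible by $C^r$. The quotient defines an invariant effective divisor with $\kappa=k$ and $\lambda=28n-24r+10k$.
\end{lemma}

\begin{proof}
Since $(P+Y)^q=P^q+Y^q$, we can write
$$Q^kF=\sum_{i\in\Sigma}a_iQ^{k-i}(P+Y)^i=\sum_{i\in\Sigma}c_iY^i,$$
where the $c_i\in\kk[P,Q]$ depend linearly on the $a_i$. Each graded piece of $\kk[P,Q]/(\delta)$ has dimension at most one. So requiring $\delta^{e_i}\mid c_i$ imposes at most $e_i$ linear conditions, and there is a nonzero solution. It is divisible by $C^r$ by \eqref{eq-key} and \eqref{eq-Y}. By Lemma \ref{lem-orders}, and since $\widetilde C$ has class $(18;4,0)$, the quotient is a section of $(28n-18r;\,6n-4r,\,n-k)$.
\end{proof}

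\begin{corollary}\label{cor-Bq}
Let $q>1$, and let $e$ be the integer nearest to $2q/7$. There is an invariant effective divisor $B_q$ with
$$\kappa(B_q)=q,\qquad\lambda(B_q)=12\,|2q-7e|-14\leq22.$$
Any $G$-irreducible component of $B_q$ with $\lambda<0$ is a Frobenius curve of order dividing $q$.
\end{corollary}

\begin{proof}
Take $\Sigma=\{0,q\}$, $n=(q+6e-1)/2$ and $r=\min(2q,7e)$. Then $n\geq q$ because $q\geq5$. Since $n$ and $n-q$ differ both modulo $2$ and modulo $3$,
$$\nu(n)+\nu(n-q)\geq2+\frac{2n-q}6-\frac12-1=e+\frac13,$$
whereas $e_0\leq e$ and $e_q=0$. So Lemma \ref{lem-count} applies.

A component with $\lambda<0$ is not exceptional, and it has $\kappa>0$ by \eqref{eq-ineq}. It therefore comes from an irreducible factor of $F=a_qU^q+a_0$ involving $U$. Over $\kk(P,Q)$, the polynomial $U^q+a_0/a_q$ is a power of an irreducible polynomial $U^{q'}+c$ with $q'\mid q$. This proves the last claim.
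\end{proof}

\begin{example}
For $q=11$, $17$ and $25$ the classes of $B_q$ are $(14;0,3)$, $(32;2,6)$ and $(42;2,8)$.
\end{example}

\subsection{The Waldschmidt constant}

\begin{proof}[Proof of Theorem \ref{thm-charp}]
If $p=3$, the smooth quartic $f=0$ passes through the triple points, as $f(1,1,1)=3$. Its strict transform $B$ has $\mu\geq0$, so its class is $(4;0,1)$. Then $(\kappa,\lambda)=(3,-2)$ and Lemma \ref{lem-criterion} applies. From now on let $p\geq5$.

Put $q=p$ if $p\equiv\pm3\pmod 7$, and $q=p^2$ if $p\equiv\pm2\pmod7$. In both cases $q$ is the least power of $p$ with $2q\equiv\pm1\pmod7$. As $\lambda(B_q)=-2$, the divisor $B_q$ has a $G$-irreducible component $B$ with $\lambda<0$. By Corollary \ref{cor-Bq} and Proposition \ref{prop-frob} it has $(\kappa,\lambda)=(q,-2)$. Lemma \ref{lem-criterion} gives the result.

Finally let $p\equiv\pm1\pmod7$, and suppose a $G$-irreducible curve $\Gamma$ has $\lambda(\Gamma)<0$. For large $q$ we have $\kappa(\Gamma)\lambda(B_q)+q\lambda(\Gamma)<0$. By \eqref{eq-ineq}, $\Gamma$ is then a component of $B_q$, hence a Frobenius curve. This contradicts Proposition \ref{prop-frob}, as no power $q'$ of $p$ has $2q'\equiv\pm1\pmod 7$. So $\lambda\geq0$ on effective invariant classes, and $\ah(I)\geq13/2$. The opposite inequality is the dimension count of \cite[Proposition 3.1]{B}, which is valid over any field.
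\end{proof}

Letting $p$ grow gives our first conclusion in characteristic zero.

\begin{corollary}\label{cor-zero}
Over $\C$, an effective invariant class $L$ with $\lambda(L)\leq0$ is a multiple of $A$.
\end{corollary}

\begin{proof}
Choose a prime $p\equiv3\pmod7$ with $p>\max(3,168\kappa(L))$. The class $L$ remains effective in characteristic $p$, so there $168L$ is a sum of $G$-irreducible curves. The curve $B$ of the preceding proof does not occur, because $\kappa(B)=p$ and $\kappa\geq0$ on every curve. By Lemma \ref{lem-criterion}, only $A$ can occur.
\end{proof}

\section{A curve of genus $50$ in characteristic $13$}\label{sec-13}

Throughout this section $p=13$.

\subsection{The curve}

Consider the irreducible element
$$\Theta=(h-7f^2g)^2-4f(4f^3-g^2)^2$$
of $T$, and let $Z\subset X$ be the strict transform of $\Theta=0$. Its image in the quotient is $(v-7)^2=4(4s-1)^2/s$. This curve is birationally parametrized by
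$$s=\tfrac14w^2,\qquad v=7+4(w-w^{-1}).$$
Modulo $13$ the triple points have $(s,v)=(\frac14,7)$, which corresponds to $w=\pm1$. The quadruple points have $(s,v)=(-\frac14,6)$, which corresponds to $w=-5$. The functions of Lemma \ref{lem-orders} become
$$\tau_3=(v-7)-3(s-\tfrac14),\qquad\tau_4=(v-6)-(s+\tfrac14).$$

\begin{proposition}\label{prop-Z}
The curve $Z$ is smooth and connected, of class $D$ and genus $50$. It has exactly four orbits with nontrivial stabilizer:
$$\begin{array}{c|cccc}
\text{orbit}&O_4&O_2&O_3&O_3'\\ \hline
\text{order of stabilizer}&4&2&3&3\\
\text{size}&42&84&56&56\\
w&-5&1&-1&0
\end{array}$$
Along $O_3'$, the forms $f$ and $h$ vanish on $Z$ to orders $2$ and $1$.
\end{proposition}

\begin{proof}
At $(s,v)=(\frac14,7)$ the expansion of $\Theta/(f^4g^2)$ begins with $(v-7)^2-9(s-\frac14)^2$, which is divisible by $\tau_3$. By Lemma \ref{lem-orders}, $\Theta$ has order at least $5$ at the triple points and at least $2$ at the quadruple points. Since $Z\cdot A\geq0=D\cdot A$, the class of $Z$ is $D$, and $Z$ is disjoint from $A$.

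Over a quadruple point, $Z$ meets the exceptional curve in a scheme of length $2$. This scheme is invariant under the stabilizer and avoids the directions of the four lines. So it consists of the two directions fixed by the rotation of order $4$. Over a triple point the length is $5$, and the orbits of the stabilizer have sizes $2$, $3$ and $6$. So we get an orbit of size $2$ and one of size $3$. This gives $O_4$, $O_3$ and $O_2$. The intersections are transversal, so $Z$ is smooth there.

Let $\omega$ be a primitive cube root of unity. The invariants of degree prime to $3$ vanish at $[1:\omega:\omega^2]$. At this point $\Theta=0$ and $d\Theta=-4g^4df\neq0$. This gives a fourth orbit $O_3'$ of smooth points, with $w=0$ and with stabilizers of order at least $3$.

By the Riemann--Hurwitz formula, the canonical class of the normalization of $Z$ has degree at least
$$168\bigl(-2+\tfrac34+\tfrac12+\tfrac23+\tfrac23\bigr)=98=D^2+K_X\cdot D.$$
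Hence $Z$ is smooth and there is no further ramification. The components of $Z$ are disjoint and permuted transitively, so each is orthogonal to $D$ and has square zero. By the Hodge index theorem they are proportional to $D$. As $D$ is primitive, $Z$ is connected.

The function $\tau_3$ has order at least $3$ on $Z$ along $O_2$, so it has a multiple zero there as a function of $w$. Its zero at $w=-1$ is simple, so $O_2$ lies over $w=1$. Finally, $f$ has $112$ zeros on $Z$, and the equation $\Theta=0$ gives the last claim.
\end{proof}

The coordinate $\xi=-4w/(w+5)$ on $Z/G$ takes the values
\begin{equation}\label{eq-cross}
\xi(O_4)=\infty,\qquad\xi(O_3')=0,\qquad\xi(O_3)=1,\qquad\xi(O_2)=8.
\end{equation}

\subsection{Linear series of low degree}

All line bundles below are $G$-linearized. The linearization is unique, and such a bundle is given by an invariant divisor (Hilbert's Theorem 90). Since $4O_4\sim2O_2\sim3O_3\sim3O_3'$ is the class of a free orbit, the bundles of degree $0$ are given by
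\begin{equation}\label{eq-torsion}
i(O_2-2O_4)+l(O_3-O_3'),\qquad i\in\{0,1\},\quad l\in\{-1,0,1\}.
\end{equation}
The orbit sizes show that no effective invariant divisor has degree $14$, $28$ or $70$.

We use the following results on a nondegenerate integral curve in $\P^{n-1}$. If the curve is not strange, that is, if its tangent lines have no common point, then its general hyperplane section is in linearly general position \cite[\S1]{Ra}. Castelnuovo's arguments \cite[III.2]{ACGH} then apply in any characteristic, and give the following.
\begin{itemize}
\item A general hyperplane section, consisting of $d$ points, imposes at least $\min(d,2n-3)$ conditions on quadrics.
\item If $d\geq2n-1$ and it imposes exactly $2n-3$ conditions, then it lies on a rational normal curve.
\item Castelnuovo's genus bound holds. For $d=14$ and $n\geq6$ it gives genus at most $15$.
\end{itemize}

\begin{lemma}\label{lem-birational}
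Let $V\subset H^0(Z,\cM)$ be a subrepresentation of dimension $n$. Suppose that $d=\deg\cM$ is $14$ or $28$ and $n\geq6$, or that $d=42$ and $n\geq13$. Then $V$ has no base points and maps $Z$ birationally onto a curve which is not strange. The image of $\Sym^2V$ in $H^0(\cM^2)$ has dimension at least $n+\min(d,2n-3)$.
\end{lemma}

\begin{proof}
The base locus is invariant of degree less than $42$, hence empty. Let $Z'$ be the normalization of the image and $e$ the degree of $Z\to Z'$. Since $\dim V^G\leq1$, the simple group $G$ acts faithfully on $Z'$. It has no faithful action on $\P^1$ or on a curve of genus $1$ or $2$, so $Z'$ has genus at least $3$. By the theorems of Riemann--Roch and Clifford, $d/e\geq n+2$. The stabilizers on $Z'$ are cyclic, so all orbits have even size, and $d/e$ is even. This leaves only $e=1$, or $d=28$ and $e=2$.

In the latter case the covering involution commutes with $G$. It induces a nontrivial involution of $Z/G$, which fixes $O_4$ and $O_2$ and hence exchanges $O_3$ and $O_3'$. Then $\xi(O_2)=\frac12=7$, contradicting \eqref{eq-cross}.

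If the image were strange, projection from the common point of the tangents would be inseparable, onto a curve of degree at least $n-2\geq4$. This would force $d\geq52$. The last claim follows by restricting quadrics to a general hyperplane.
\end{proof}

\begin{proposition}\label{prop-14}
A line bundle of degree $14$ on $Z$ has no sections. One of degree $42$ has $h^0\leq12$, and one of degree $56$ has $h^0\leq19$.
\end{proposition}

\begin{proof}
Let $V$ be an irreducible representation of sections in degree $14$. It is not trivial. Lemma \ref{lem-birational} and Castelnuovo's bound exclude $\dim V\geq6$. So $\dim V=3$, and $V$ has no base points. After twisting by an outer automorphism of $G$ if necessary, $V$ gives an equivariant morphism to our plane $\P^2$. The image is invariant of degree dividing $14$. It is therefore a curve $h=cf^2g$, the map is birational, and the pullback of $s$ under this map is a coordinate on $Z/G$.

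A fixed point in $\P^2$ of an element of order $3$ is a triple point or has $s=0$. So $O_3$ and $O_3'$ have the coordinates $0$ and $\frac{27}4$ in some order, and $c=\frac83$. The image then misses the quadruple points, where $v\ne\frac83$. The other fixed points of an element of order $4$ have $g=0$, so $O_4$ has coordinate $\infty$. The orbit $O_2$ maps into $\Delta=0$. For $v=\frac83$ the right side of \eqref{eq-disc} is
$$\tfrac{4096}3\bigl(s-\tfrac{27}4\bigr)^2\bigl(s-\tfrac1{36}\bigr),$$
so $O_2$ has coordinate $\frac1{36}$. Hence $\xi(O_2)$ is $\frac1{243}=3$ or $1-3=11$. This contradicts \eqref{eq-cross}.

If $\deg\cM=42$, then $K_Z\otimes\cM^{-2}$ has degree $14$, so $h^0(\cM^2)=35$. If $h^0(\cM)\geq13$, Lemma \ref{lem-birational} would give $h^0(\cM^2)\geq36$. The bound in degree $56$ follows by Riemann--Roch.
\end{proof}

\begin{proposition}\label{prop-28}
If $\deg\cM=28$, then every irreducible subrepresentation $V\subset H^0(Z,\cM)$ is isomorphic to $S_1$.
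\end{proposition}

\begin{proof}
We know that $V$ is not trivial. By Lemma \ref{lem-gens}, pairing with $\nabla f\times\nabla g$ gives an equivariant surjection $S_1\otimes\OO_X\to\OO_X(8H-E_4-E_3)$. Its kernel contains the subbundle $\OO_X(-3H)$ spanned by $\nabla f$. So $S_1\otimes\cM$ is filtered by line bundles of degrees $-56$, $70$ and $70$. It has no invariant sections, and hence $V\not\cong S_1^*$.

Now let $n=\dim V\geq6$, and let $V'$ be the image of $\Sym^2V$ in $H^0(\cM^2)$. By Lemma \ref{lem-birational} and Proposition \ref{prop-14},
$$3n-3\leq\dim V'\leq h^0(\cM^2)\leq19.$$
This excludes $n=8$. The character table gives
$$\Sym^2V_6=\mathbf1+2V_6+V_8,\qquad\Sym^2V_7=\mathbf1+2V_6+V_7+V_8.$$

Suppose $n=7$. Then $H^0(\cM^2)=V'=2V_6+V_7$. The class of $\cM$ is $O_2-O_3'$ plus a class \eqref{eq-torsion}, so that of $\cM^2$ is $O_3'$, $O_3$ or $2O_3-O_3'$. It is the last one, since there are no invariant sections. Take a subgroup $\mathfrak S_4\subset G$. Elements of orders $4,2,3$ act on its seven cosets with cycle types $(4,2,1)$, $(2,2,1,1,1)$, $(3,3,1)$. It follows that $Z/\mathfrak S_4$ has genus $1$, and that the $\mathfrak S_4$-invariant sections of $2O_3-O_3'$ are the sections of a divisor of degree $(2+2+0)-3=1$ on this curve. They form a space of dimension $1$. But $\mathbf1+V_6$ is the permutation representation on the cosets, so $2V_6$ has two independent $\mathfrak S_4$-invariants. This is a contradiction.

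Suppose $n=6$. Then $\dim V'=15$, so the image of $Z$ in $\P^5$ lies on six independent quadrics. Its general hyperplane section imposes exactly $9$ conditions on quadrics. It therefore lies on a rational normal quartic, which is cut out by the restrictions of the six quadrics. Hence the positive-dimensional part of their zero locus is an invariant, irreducible, nondegenerate surface of degree $4$ containing the curve. Such a surface is a rational normal scroll, possibly a cone, or the Veronese surface \cite{EH}. On a scroll, $G$ would act trivially on the base $\P^1$ and so preserve a line, contradicting the irreducibility of $V$. On the Veronese surface the action lifts to $\SL_3$, since $G$ is perfect with Schur multiplier of order $2$. The pullback of $\OO_{\P^2}(1)$ then has degree $14$ and has sections, contradicting Proposition \ref{prop-14}.
\end{proof}

\subsection{Vector fields along the curve}

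The representation $S_1$ does occur in degree $28$, in $H^0(Z,H)$. To deal with it we use the pullback $\cT$ to $X$ of the tangent bundle of $\P^2$.

\begin{proposition}\label{prop-fields}
If $\deg\cM=0$, then $H^0(Z,\cT\otimes\cM)^G=0$.
\end{proposition}

\begin{proof}
Represent $\cM$ by \eqref{eq-torsion}. An invariant section is an invariant rational vector field $\theta$ along $Z$, with orders at least $2i,-i,-l,l$ on $O_4,O_2,O_3,O_3'$, and regular elsewhere. Its values $\sigma=\theta(s)$ and $\beta=\theta(v)$ are rational functions of $w$, regular away from $0,\pm1,-5,\infty$. To find their orders in $w$, we divide their orders on $Z$ by the order of the stabilizer. Lemma \ref{lem-orders} and Proposition \ref{prop-Z} give the following.
\begin{enumerate}
\item At $w=-5$, both $\sigma$ and $\beta$ vanish. If $i=1$, then $\theta(\tau_4)=\beta-\sigma$ has order at least $2+3$ on $Z$, hence a double zero in $w$.
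\item At $w=\pm1$, both are regular, and $\theta(\tau_3)=\beta-3\sigma$ vanishes. If $i=0$ then $\sigma(1)=0$. If $l=-1$ then $\sigma(-1)=0$.
\item At $w=0$, the function $\sigma=\theta(f^3/g^2)$ has order at least $4+l$ on $Z$. So it vanishes, and has a double zero in $w$ if $l\neq-1$. The logarithmic derivative $3\beta/v+2\sigma/s$ of $v^3s^2=h^3/g^7$ has order at least $l-1\geq-2$ on $Z$, so it is regular.
\item Over $w=\infty$ we have $g=0$ and $fh\neq0$. At these points of $\P^2$ the function $1/v$ is regular and $v^2/s=h^2/f^7$ is a unit. So $\beta/v^2$ and $2\beta/v-\sigma/s$ are regular.
\end{enumerate}
It follows that
$$\sigma=w(w+5)\,a(w),\qquad\beta=w^{-2}(w+5)\,c(w),$$
where $a=a_0+a_1w$ and $c=c_0+c_1w+c_2w^2+c_3w^3$. The last conditions in (3) and (4) give $c_0=2a_0$ and $c_3=8a_1$. Condition (2) gives $c(\pm1)=\pm3a(\pm1)$. Therefore
$$c=2a_0+(3a_0-8a_1)w+(3a_1-2a_0)w^2+8a_1w^3.$$
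The value of $c-w^3a$ at $w=-5$ is then $10\,a(5)$. So if $i=1$, condition (1) says that $a(5)=0$.

Thus $a$ vanishes at $1$ or $5$, depending on $i$, and at $-1$ or $0$, depending on $l$. Hence $a=0$ and $c=0$. Since $s,v$ are local coordinates on $\P^2$ at a general point of $Z$, we conclude that $\theta=0$.
\end{proof}

\section{Initial degrees of symbolic powers}\label{sec-degrees}

We now return to $\kk=\C$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm-nagata}]
Let $L=(d;m_4,m_3)$ be effective with $\lambda(L)\leq2$. We must show that $L$ or $L-H$ is a multiple of $A$. By Corollary \ref{cor-zero} we may assume that $\lambda(L)$ is $1$ or $2$.

Choose an irreducible representation $V\subset H^0(X,L)\subset S_d$ defined over a number field, and a prime of that field over $13$. The forms in $V$ which are integral at this prime reduce to an irreducible representation of the same type, consisting of sections of $L$ in characteristic $13$. Divide them by the largest power $\Theta^n$ dividing them all, and restrict to $Z$. This embeds the representation in $H^0(Z,L-nD)$. The degree of this bundle is $(L-nD)\cdot D=14\lambda(L)$. Propositions \ref{prop-14} and \ref{prop-28} show that $\lambda(L)=2$ and $V\cong S_1$.

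Back in characteristic zero, let $F_1,F_2,F_3$ be a basis of $V$ which transforms like $x,y,z$. The cross product $(x,y,z)\times(F_1,F_2,F_3)$ is an invariant section of
$$\ker\bigl(S_1\otimes\OO_X(L+H)\to\OO_X(L+2H)\bigr)\cong\cT\otimes\OO_X(L-H),$$
where the isomorphism comes from the Euler sequence. Suppose it is nonzero. Scale it to have nonzero reduction, divide the reduction by the largest possible power of $\Theta$, and restrict to $Z$. Since $(L-H)\cdot D=0$, the result contradicts Proposition \ref{prop-fields}.

Hence $(F_1,F_2,F_3)=F_0\cdot(x,y,z)$ for a form $F_0$. As $x,y,z$ have no common zero, $F_0$ is a section of $L-H$. Since $\lambda(L-H)=0$, Corollary \ref{cor-zero} completes the proof.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm-degrees}]
The lower bound follows from Theorem \ref{thm-nagata}. For even $m$ it gives $\alpha(I^{(m)})\geq13m/2+2$.

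If $L=(d;m_4,m_3)$ is effective and $m_3\geq m_4$, then adding $(m_3-m_4)A$ shows that
$$\alpha(I^{(m)})\leq\frac{13m+\lambda(L)}2\qquad\text{for }m=4m_3-3m_4.$$
A class of positive degree with $m_4,m_3\geq-1$ is effective if
$$\chi(L)=\binom{d+2}2-21\binom{m_4+1}2-28\binom{m_3+1}2$$
is positive. Replacing $L$ by $L+D$ preserves $\lambda$, increases $m$ by $14$, and increases $\chi$ by $14\lambda-49$. The classes on the left below have $\lambda=4$ and those on the right have $\lambda=5$, so the increments of $\chi$ are $7$ and $21$.
$$\begin{array}{r|c|r}
m&L&\chi\\ \hline
0&(2;0,0)&6\\ 4&(7;0,1)&8\\ 6&(20;2,3)&0\\ 8&(12;0,2)&7\\ 10&(25;2,4)&8\\ 12&(17;0,3)&3\\ 16&(22;0,4)&-4
\end{array}\qquad\qquad
\begin{array}{r|c|r}
m&L&\chi\\ \hline
1&(9;1,1)&6\\ 3&(1;-1,0)&3\\ 5&(14;1,2)&15\\ 7&(6;-1,1)&0\\ 9&(19;1,3)&21\\ 11&(11;-1,2)&-6\\ 13&(24;1,4)&24
\end{array}$$
This proves (3), and it proves (1) for $m\neq16$. It remains to show that $(22;0,4)$ is effective, and that $L_n=(8;1,1)+nD$ is effective for all $n\geq0$. Note that $L_n$ has $\lambda=3$ and $m=14n+1$.

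For this we count conditions equivariantly. The space $H^0(X,L)$ is the kernel of the restriction map from $S_d$ to the sections of $\OO(d)$ on the fat point scheme. So it is enough that some irreducible representation have positive multiplicity in the difference $\chi_G(L)$ of these two representations. Only fixed points contribute to traces on the second one, and for even $d$ the stabilizers act trivially on the fibers of $\OO(d)$. The fixed points among the $49$ are as follows.
\begin{itemize}
\item An involution fixes one quadruple point with tangent eigenvalues $(-1,-1)$, and four points of each kind with eigenvalues $(1,-1)$.
\item An element of order $4$ fixes one quadruple point, with eigenvalues $\pm\sqrt{-1}$.
\item An element of order $7$ fixes none. Its trace on $S_d$ depends only on $d$ modulo $7$.
\end{itemize}
With $\epsilon\in\{0,1\}$ the parity of $n$, we obtain these values of $\chi_G$.
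$$\begin{array}{c|ccccc}
\text{order}&1&2&4&7&7\\ \hline
(22;0,4)&-4&4&0&\gamma&\bar\gamma\\
L_n&-4-7n&2\epsilon-n-4&\epsilon&\gamma&\bar\gamma
\end{array}$$
The characters of $V_6$ and $S_1$ vanish on elements of order $3$. So the multiplicity of $V_6$ in the first row is $(-24+168+24)/168=1$. The multiplicity of $S_1$ in the second row is
$$\tfrac1{168}\bigl(3(-4-7n)-21(2\epsilon-n-4)+42\epsilon+96\bigr)=1.$$
Hence all these classes are effective.
\end{proof}

\begin{remark}
The lower bound is also attained for $m=3$, by $\Phi_{21}$, and for $m=9$, since $\chi(18;1,3)=1$. We do not know whether it is attained for infinitely many $m\not\equiv1\pmod{14}$.
\end{remark}

\section{Finite generation and asymptotic resurgence}\label{sec-rees}

Over $\C$, no positive multiple of $D$ is effective, by Corollary \ref{cor-zero}. The situation in characteristic $p$ is very different.

\begin{lemma}\label{lem-semiample}
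If $p\equiv\pm1\pmod7$, then $D$ is semiample.
\end{lemma}

\begin{proof}
Let $q=p^2$ or $p^4$, so that $q=84t+1$ for an integer $t$. Apply Lemma \ref{lem-count} with $\Sigma=\{0,1,q,q+1\}$, $n=114t+1$ and $r=2q$. The two sums in the lemma are
$$19t+(19t+1)+(5t+1)+5t=48t+2\qquad\text{and}\qquad(24t+1)+24t=48t+1.$$
We obtain an invariant effective divisor with $(\kappa,\lambda)=(q+1,0)$. By the proof of Theorem \ref{thm-charp} no $G$-irreducible curve has $\lambda<0$, so all its $G$-irreducible components have $\lambda=0$.

Suppose only one $G$-irreducible curve $\Gamma\neq A$ had $\lambda=0$. Then $p^2+1$ and $p^4+1$ would both be multiples of $\kappa(\Gamma)$, so $\kappa(\Gamma)\leq2$. The degree $2\kappa-6\mu$ of $\Gamma$ would be at most $4$, so $\Gamma$ would be the quartic $f=0$. But that curve has $\lambda=8$.

So there are two such curves $\Gamma$ and $\Gamma'$. By \eqref{eq-form} we have $0\leq\Gamma\cdot\Gamma'=-12\mu\mu'$, so we may assume $\mu=0$. Then $\Gamma$ and $\Gamma'+\frac27\mu'A$ are effective $\Q$-divisors proportional to $D$, with no common component. They are disjoint since $D^2=0$.
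\end{proof}

The passage from semiampleness to finite generation is standard; compare \cite{Cu}. We use two facts. A nef and big divisor on a projective surface over $\overline{\mathbb F}_p$ is semiample \cite[Corollary 0.3]{Ke}. The multigraded section ring of finitely many base point free divisors is finitely generated (Zariski; see \cite[Lemma 2.8]{HK}).

\begin{proof}[Proof of Theorem \ref{thm-rees}]
By \cite{GHV} we have $\alpha(I)/\ah(I)\leq\widehat\rho(I)\leq\omega(I)/\ah(I)$, where $\omega(I)$ is the largest degree of a minimal generator. So the formula for $\widehat\rho(I)$ follows from Lemma \ref{lem-gens}. If the symbolic Rees algebra is finitely generated, then one of its generators attains $\ah(I)$. Over $\C$ this is ruled out by Theorem \ref{thm-degrees}.

In characteristic $p$ we may assume $\kk=\overline{\mathbb F}_p$. The algebra is the sum of the spaces $H^0(X,L)$ over the classes $L=(d;m,m)$ in the cone spanned by $H$ and $L_*=(\ah(I);1,1)$.

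If $p\equiv\pm1\pmod7$, then $14L_*=D+3A$, so the positive part of $L_*$ in its Zariski decomposition is the semiample class $D/14$. Otherwise there is a curve $B$ as in Lemma \ref{lem-criterion}. (For $p=7$, take the eight tangent lines of \cite[\S9]{B}, whose union has class $(8;0,2)$.) Then $L_*$ is a positive combination of $A$ and $B$. These span a negative definite plane by \eqref{eq-form}. Since Zariski decompositions of invariant classes are invariant, the positive part of $L_*$ lies in this plane and is zero.

The negative part of any class in the cone is a combination of $A$ and $B$, or a multiple of $A$ in the first case. Hence the cone is a finite union of rational subcones on which the Zariski decomposition is linear. All classes in the cone off the ray of $L_*$ are big, so all positive parts of rational classes are semiample.

Choose sufficiently divisible generators $L',L''$ of one subcone. The ring $\bigoplus_{a,b\geq0}H^0(aL'+bL'')$ is isomorphic to the section ring of the two positive parts, so it is finitely generated. The part of the symbolic Rees algebra graded by the subcone is a domain which is integral over this ring, with a finite extension of fraction fields. It is therefore finitely generated as well. These finitely many subalgebras generate the symbolic Rees algebra.
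\end{proof}

\end{document}
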